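\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\title[On a theorem of Bilu, Gun and Naik]{On a theorem of Bilu, Gun and Naik about prime factors of Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F30, 11F80, 11N36, 11R44}
\keywords{Hecke eigenforms, largest prime factor, Selberg's sieve}

\begin{document}

\begin{abstract}
Let $f$ be a non-CM normalized cuspidal Hecke eigenform with integer Fourier
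coefficients. Bilu, Gun and Naik showed that, for almost all primes $p$, the
coefficient $a_f(p)$ has a prime factor larger than
$(\log p)^{1/8}(\log\log p)^{3/8-\epsilon}$. In this note, we give a simpler
proof, which yields $(\log p)^{\theta}$ for every $\theta<1/6$. The argument is
a union bound over prime powers. It replaces the effective Chebotarev density
theorem by a Chebyshev-type bound for prime ideals, which we prove directly from
the functional equation of the Dedekind zeta function.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

The letters $p$ and $\ell$ are reserved for rational primes. We fix a normalized
cuspidal Hecke eigenform
$$
f(z)=\sum_{n\ge 1}a_f(n)e^{2\pi i nz}
$$
for $\Gamma_0(N)$, of even weight $k\ge2$, without complex multiplication and
with all $a_f(n)$ in $\Z$. For $k\ge4$, a question of Atkin and Serre \cite{Se76}
asks if $|a_f(p)|\gg_{f,\epsilon}p^{(k-3)/2-\epsilon}$ for large $p$. Its
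non-Archimedean analogue concerns $P(a_f(p))$, where $P(n)$ is the greatest prime
dividing $n$ and $P(0)=P(\pm1)=1$. As usual, a statement holds for \emph{almost
all} primes if it fails for only $o(\pi(x))$ of the $\pi(x)$ primes up to $x$.

The work of Murty, Murty and Saradha \cite{MMS} gives
$P(a_f(p))>\exp((\log\log p)^{1-\epsilon})$ for every $\epsilon>0$ and almost all
$p$. Bilu, Gun and Naik \cite[Theorem 1]{BGN} reached a power of $\log p$: for
every $\epsilon>0$, almost all primes satisfy
\begin{equation}\label{bgn}
P(a_f(p))>(\log p)^{1/8}(\log\log p)^{3/8-\epsilon}.
\end{equation}
Gun and Naik carried the method over, with the same exponents, to $a_f(p^m)$
\cite{GN1} and to short intervals \cite{GN2}. Our aim is a simple proof of
\eqref{bgn}, in the following stronger form.

\begin{thm}\label{main}
Let $f$ be as above and let $0<\theta<1/6$. Then almost all primes $p$ satisfy
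$$
P(a_f(p))>(\log p)^{\theta}.
$$
\end{thm}

Taking $\theta=1/7$ gives \eqref{bgn}. The idea is that a large integer with no
prime factor above $y$ must be divisible, for some $\ell\le y$, by the first power
of $\ell$ exceeding $y$. There are $\pi(y)$ such powers, and each divides $a_f(p)$
for a proportion $O(1/y)$ of the primes $p\le x$ when $y=(\log x)^\theta$. Since
$\pi(y)/y\to0$, the theorem follows.

The proof in \cite{BGN} multiplies the $a_f(p)$ over a hypothetical exceptional
set, estimates every valuation of the product, and compares the outcome with a
lower bound along a subsequence. It relies on the Chebotarev theorem of Thorner
and Zaman \cite{TZ2}, and thus on log-free zero density estimates and zero
repulsion for Hecke $L$-functions. It also uses Deligne's bound and Serre's
estimate for the number of vanishing $a_f(p)$. We invoke none of these. Two deep
inputs remain, and both are already present in \cite{BGN}: the Sato--Tate law, and
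the $\ell$-adic representations of $f$ together with the size of their images.

Several ideas are borrowed. Playing the Sato--Tate law against divisibility by
prime powers of bounded size is the strategy of \cite{BGN}, and extracting a large
prime power from a smooth number is a familiar device. Detecting trace zero in
$\PGL_2$ goes back to Serre \cite{Se81}, and passing to the fixed field of a
Frobenius element to Deuring \cite{Deu}. Lemma~\ref{cheb} below is known: apart
from the numerical exponent, it is a special case of \cite[Theorem 1.1]{TZ1} and of
the main theorem of Hu, Iyer and Shashkov \cite{HIS}. We include a full proof, a
pared-down form of the application of Selberg's sieve in Weiss \cite{We} and
\cite{HIS}, which needs no zero-free region or zero density estimate.

\section{Preliminaries}

Away from $N$, the $a_f(p)$ are the coefficients of a non-CM newform defined over
$\Q$, so the results on newforms quoted below apply to $f$. Implied constants are
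absolute unless a subscript says otherwise.

\subsection{$\ell$-adic Galois representations}
In the next statement, the existence is due to Deligne \cite{De}, and the
description of the image to Momose \cite{Mo} and Ribet \cite{Ri} (see also
\cite[Section 2]{Lo}).

\begin{thm}\label{galois}
For each $\ell$ there is a continuous homomorphism
$\rho_\ell:\Gal(\overline{\Q}/\Q)\to\GL_2(\Z_\ell)$ such that, for every
$p\nmid\ell N$, it is unramified at $p$ and sends a Frobenius element at $p$ to a
matrix of trace $a_f(p)$. Its image is open for all $\ell$, and contains
$\SL_2(\Z_\ell)$ for all but finitely many $\ell$.
\end{thm}

For a power $d>1$ of $\ell$, let $G_d$ be the image of $\rho_\ell$ in
$\PGL_2(\Z/d\Z)$. The latter group has order $d^3(1-\ell^{-2})$. If $\ell$ is odd
and the image of $\rho_\ell$ contains $\SL_2(\Z_\ell)$, then $G_d$ has index at
most $2$. For each of the finitely many other $\ell$, openness bounds the index
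independently of $d$. Hence
\begin{equation}\label{order}
d^3\ll_f|G_d|\le d^3 .
\end{equation}

\subsection{The Sato--Tate law}
By the theorem of Barnet-Lamb, Geraghty, Harris and Taylor \cite[Theorem B]{BGHT},
the ratios $a_f(p)/p^{(k-1)/2}$ have the limiting distribution
$\frac1\pi\sqrt{1-t^2/4}\,dt$ on $[-2,2]$. We use only the consequence that
\begin{equation}\label{st}
|a_f(p)|>p^{1/4}\quad\text{for almost all } p.
\end{equation}
Indeed, given $\delta>0$, every large $p$ violating this inequality has
$|a_f(p)|\le\delta p^{(k-1)/2}$, and such primes have density at most
$2\delta/\pi$.

\subsection{Prerequisites from number fields}
Let $K$ be a number field of degree $n=r_1+2r_2$, with $r_1$ real and $r_2$ complex
places. We write $D_K$ for the absolute value of its discriminant, $\cN$ for the
absolute norm and $\pi_K(x)$ for the number of prime ideals of norm at most $x$.
Gothic letters denote non-zero integral ideals.

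The Dedekind zeta function $\zeta_K$ is holomorphic apart from a simple pole at
$s=1$, with residue $\kappa>0$, and grows at most polynomially in vertical strips.
The function
$$
D_K^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_K(s)
$$
is invariant under $s\mapsto1-s$ (see \cite[Chapter 5]{IK}). Thus $\zeta_K$
vanishes to order $r_1+r_2-1$ at $s=0$, and $\zeta_K(0)=0$ if $n\ge3$. The Euler
product gives $|\zeta_K(s)|\le\zeta(\Re s)^n$ for $\Re s>1$.

By Hensel's bound \cite[Chapter III, Theorem 2.6]{Ne}, a prime ideal $\fP$ with
ramification index $e$ over $\Q$ occurs in the different with exponent at most
$e-1+\nu_{\fP}(e)$, where $\nu_{\fP}$ is the $\fP$-adic valuation. If $L/\Q$ is
Galois of degree $m$ and unramified at the primes not dividing $M$, then $e\mid m$,
so the different divides $mM$. Taking norms,
\begin{equation}\label{disc}
D_K\le D_L\le(mM)^m\quad\text{for every subfield } K\subseteq L.
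\end{equation}

\subsection{A Chebyshev bound for prime ideals}

\begin{lem}\label{cheb}
If $K$ has degree $n\ge3$ and $x\ge(n^nD_K)^{25}$, then $\pi_K(x)\ll x/\log x$.
\end{lem}

\begin{proof}
Put $u=x^{1/25}\ge n^nD_K$ and $z=u^5$. We first show that
\begin{equation}\label{ideals}
A(t):=\sum_{\fa}e^{-\cN\fa/t}=\kappa t+O(u)\qquad(t\ge1).
\end{equation}
Write $A(t)=\frac1{2\pi i}\int_{\Re s=2}\zeta_K(s)\Gamma(s)t^s\,ds$ and move the
line to $\Re s=-1/2$. As $\zeta_K(0)=0$, the only residue is $\kappa t$. On the new
line $1-s=\overline{s+2}$ and $|s+1|=|s|$, so the functional equation and the
inequality $\zeta(3/2)<2\pi$ give
$$
|\zeta_K(s)|=D_K\Bigl(\frac{|s|}{2\pi}\Bigr)^{n}|\zeta_K(s+2)|
\le D_K|s|^n\le D_K\,n!\,e^{|s|}\le ue^{|s|}.
$$
Since $\Gamma(s)\ll e^{-\pi|s|/2}$ there, \eqref{ideals} follows.

Now let $\fd$ run over the squarefree ideals of norm at most $z$, and set
$$
\varphi(\fd)=\prod_{\fp\mid\fd}(\cN\fp-1),\qquad V=\sum_{\fd}\frac1{\varphi(\fd)}.
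$$
As $1/\varphi(\fd)$ is the sum of $1/\cN\fa$ over the ideals $\fa$ with radical
$\fd$, we have $V\ge\sum_{\cN\fa\le z}1/\cN\fa\ge1$. For $\cN\fa>z$, the inequality
$e^{-v}\le v^{-2}$ gives $e^{-\cN\fa/u^2}\le1/(u\,\cN\fa)$. Therefore, by
\eqref{ideals},
$$
\kappa\log u+O(1)=\int_u^{u^2}A(t)\,\frac{dt}{t^2}
\le\sum_{\fa}\frac{e^{-\cN\fa/u^2}}{\cN\fa}\le V+\frac{\zeta_K(2)}{u}\le V+1,
$$
and so
\begin{equation}\label{V}
\kappa\log x\ll V .
\end{equation}

It remains to sieve. Let $X_{\fm}$ be the indicator function of the ideals
divisible by $\fm$, and put
$$
F=\sum_{\fd}\frac1{\varphi(\fd)}\prod_{\fp\mid\fd}(1-\cN\fp\cdot X_{\fp}).
$$
This function takes the value $V$ at every prime ideal of norm greater than $z$.
Multiplying out and using $X_\fp^2=X_\fp$, we get $F^2=\sum_{\fm}c_{\fm}X_{\fm}$,
with $\fm$ squarefree of norm at most $z^2$. We claim that
$$
\sum_{\fm}|c_{\fm}|\le z^4V^2\qquad\text{and}\qquad
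\sum_{\fm}\frac{c_{\fm}}{\cN\fm}=V .
$$
The inequality holds because $\prod_{\fp\mid\fd}(1+\cN\fp)\le(\cN\fd)^2\le z^2$.
The second sum is the expectation of $F^2$ when the $X_\fp$ are replaced by
independent $\{0,1\}$-valued random variables with means $1/\cN\fp$. Each factor
$1-\cN\fp\cdot X_\fp$ then has mean $0$ and mean square $\cN\fp-1$. So the products
in $F$ are orthogonal with mean squares $\varphi(\fd)$, which proves the claim.
Applying \eqref{ideals} again,
$$
\frac{V^2}{e}\bigl(\pi_K(x)-\pi_K(z)\bigr)\le\sum_{\fa}F(\fa)^2e^{-\cN\fa/x}
=\sum_{\fm}c_{\fm}A\Bigl(\frac{x}{\cN\fm}\Bigr)=\kappa xV+O(uz^4V^2).
$$
Since $\pi_K(z)\le nz\le uz^4=x^{21/25}$, we obtain
$\pi_K(x)\ll\kappa x/V+x^{21/25}$, and \eqref{V} finishes the proof.
\end{proof}

\section{Largest prime factor of $a_f(p)$}

Let $\pi_f(x,d)$ count the primes $p\le x$ with $p\nmid dN$ and $d\mid a_f(p)$.
One estimate for it is all that we need.

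\begin{lem}\label{divis}
If $d>1$ is a prime power and $\log x\ge175\,d^3\log(dN)$, then
$$
\pi_f(x,d)\ll_f\frac{\pi(x)}{d}.
$$
\end{lem}

\begin{proof}
Put $m=|G_d|$. If $m<6$, then $d\ll_f1$ by \eqref{order} and the bound is trivial,
so assume that $m\ge6$. Let $L/\Q$ be the Galois extension with group $G_d$ given by
Theorem~\ref{galois}. It is unramified at all $p\nmid dN$. Let $C\subseteq G_d$
consist of the elements represented by matrices of trace zero. There are $d^3$
matrices of trace zero modulo $d$ and at least $d/2$ invertible scalars, so
$|C|\le2d^2$.

By the Cayley--Hamilton theorem, every $g\in C$ satisfies $g^2=1$. Its fixed field
$K_g\subseteq L$ therefore has degree $n\ge m/2\ge3$, and \eqref{disc} gives
$$
n^nD_{K_g}\le(m^2dN)^m\le(dN)^{7d^3}\le x^{1/25}.
$$
Thus Lemma~\ref{cheb} applies to $K_g$.

Let $p$ be counted by $\pi_f(x,d)$. Each prime $\fP$ of $L$ above $p$ has its
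Frobenius element $g$ in $C$. Its residue degree is then at most $2$, so there are
at least $m/2$ such $\fP$. As $K_g$ is the decomposition field of $\fP$, the prime
$\fP\cap K_g$ has norm $p$, and $\fP$ is the only prime of $L$ above it. The map
$\fP\mapsto(g,\fP\cap K_g)$ is therefore injective, and
$$
\frac m2\,\pi_f(x,d)\le\sum_{g\in C}\pi_{K_g}(x)\ll\frac{d^2x}{\log x}\ll d^2\pi(x).
$$
The lemma follows, since $m\gg_fd^3$ by \eqref{order}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $x$ be large and put $y=(\log x)^\theta$. For each prime $\ell\le y$, let
$d_\ell$ be the least power of $\ell$ exceeding $y$. Then $y<d_\ell\le y^2$, and as
$6\theta<1$, Lemma~\ref{divis} applies to every $d_\ell$.

By \eqref{st}, all but $o(\pi(x))$ primes $p\le x$ satisfy $p>\sqrt x$ and
$|a_f(p)|>x^{1/8}$. Suppose that such a prime has $P(a_f(p))\le y$. Then some
$d_\ell$ divides $a_f(p)$. For otherwise $|a_f(p)|$ would be a product of at most
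$y$ prime powers, each at most $y$, whereas $y^y<x^{1/8}$. Also $p\nmid d_\ell N$,
because $p>\sqrt x$. Consequently
\begin{align*}
\#\{p\le x:P(a_f(p))\le y\}
&\le\sum_{\ell\le y}\pi_f(x,d_\ell)+o(\pi(x))\\
&\ll_f\frac{\pi(y)}{y}\,\pi(x)+o(\pi(x))=o(\pi(x)).
\end{align*}
Since $(\log p)^\theta\le y$ for all $p\le x$, the theorem is proved. \qed

\begin{rmk}
The gain from $1/8$ to $1/6$ comes from working in $\PGL_2(\Z/d\Z)$, of order about
$d^3$, where \cite{BGN} works in $\GL_2(\Z/d\Z)$, of order about $d^4$.
\end{rmk}

\begin{rmk}
Lemma~\ref{cheb} can be traded for a citation. For a Galois extension $L/\Q$ with
group $G$ and a union $C$ of conjugacy classes, Lagarias, Montgomery and Odlyzko
\cite{LMO} showed that the number of unramified $p\le x$ with Frobenius in $C$ is
$O(\pi(x)|C|/|G|)$, provided that
$$
\log x\gg(\log D_L)(\log\log D_L)(\log\log\log e^{20}D_L).
$$
Together with \eqref{order}, \eqref{disc} and $|C|\le2d^2$, this gives the bound of
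Lemma~\ref{divis} for large $x$ and $d\le(\log x)^{2\theta}$, which is the only
range used above.
\end{rmk}

\end{document}
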